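\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\numberwithin{equation}{section}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[A short proof for Hardy-Sobolev doubly critical systems]{A short proof of the classification for Hardy-Sobolev doubly critical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Esposito, L\'opez-Soriano and Sciunzi: the two components of a positive finite energy solution to a Hardy-Sobolev doubly critical system in $\R^n$ are multiples of one solution of the scalar equation. After a single moving plane argument in the energy space, we split the Hamiltonian of the radial system into two opposite parts and observe that neither can have a positive maximum. The proof needs no Kelvin transform, Moser iteration or sharp asymptotics.
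\end{abstract}

\maketitle

\section{Introduction}

This note is about the system
\begin{equation}\tag{$\mathcal{S}^*$}\label{S}
\begin{cases}
-\Delta u=\gamma \dfrac{u}{|x|^2}+u^{p-1}+\nu\alpha u^{\alpha-1}v^\beta & \text{in }\R^n\\[8pt]
-\Delta v=\gamma \dfrac{v}{|x|^2}+v^{p-1}+\nu\beta u^{\alpha}v^{\beta-1} & \text{in }\R^n\\[6pt]
u,v>0 & \text{in }\R^n\setminus\{0\},
\end{cases}
\end{equation}
where $n\ge3$, $p=2^*=\frac{2n}{n-2}$, $\nu>0$, and $\alpha,\beta>1$ satisfy $\alpha+\beta=p$. Throughout,
\[
\delta:=\frac{n-2}{2},\qquad 0\le\gamma<\delta^2,\qquad a:=\sqrt{\delta^2-\gamma}.
\]
Solutions are understood in the weak sense, and positivity almost everywhere.

For $\gamma=\nu=0$ each component solves the critical Sobolev equation, whose positive solutions are the Aubin-Talenti bubbles by the theorem of Caffarelli, Gidas and Spruck \cite{CGS}. For $\gamma>0$ and $\nu=0$ one is led to
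\begin{equation}\label{scalar}
-\Delta \U=\gamma\frac{\U}{|x|^2}+\U^{p-1}\quad\text{in }\R^n.
\end{equation}
Terracini \cite{T} showed that its positive finite energy solutions are
\begin{equation}\label{bubble}
\U_\mu(x)=A\,|x|^{-\delta}\left[2\cosh\Big(\frac a\delta\log\frac{|x|}{\mu}\Big)\right]^{-\delta},\qquad
A=\Big(\frac{4na^2}{n-2}\Big)^{\frac{n-2}{4}},\quad \mu>0.
\end{equation}
For $\gamma=0$ these are the bubbles centered at the origin. We only use the fact, checked by differentiation, that $\U_\mu$ solves \eqref{scalar}.

Turning to the coupled case, ground and bound states were studied in \cite{AFP,CZ}, and classification results for related systems without the Hardy term are in \cite{CL,GL}. The complete description of the finite energy solutions to \eqref{S} is due to Esposito, L\'opez-Soriano and Sciunzi \cite[Theorem 1.1]{ELS}. Our purpose is to give a simpler proof of it.

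\begin{thm}\label{main}
Let $(u,v)\in D^{1,2}(\R^n)\times D^{1,2}(\R^n)$ be a solution to \eqref{S}. Then, up to a translation if $\gamma=0$,
\[
(u,v)=(c_1\,\U_{\mu_0},\,c_2\,\U_{\mu_0})
\]
for some $\mu_0>0$ and some $c_1,c_2>0$ such that
\begin{equation}\label{const}
c_1^{p-2}+\nu\alpha c_1^{\alpha-2}c_2^\beta=1,\qquad
c_2^{p-2}+\nu\beta c_1^{\alpha}c_2^{\beta-2}=1.
\end{equation}
\end{thm}

\begin{rem}
The translation is not mentioned in the statement of \cite{ELS}, but it cannot be omitted, since \eqref{S} is translation invariant when $\gamma=0$.
\end{rem}

\begin{rem}
The proof in \cite{ELS} has five stages: moving planes for the Kelvin transform of a translated problem; a weighted Moser iteration; exact asymptotics at zero and at infinity; a second moving plane argument, in the variable $\log|x|$; and a case analysis, inspired by Wei and Yao \cite{WY}, which compares $u/v$ with the ratios $c_1/c_2$ allowed by \eqref{const}. The only other proof we know is that of Zhou and Zou \cite{ZZ}, who extend the theorem to Caffarelli-Kohn-Nirenberg weights. They simplify the first stage, but keep the Kelvin transform and the remaining stages. Here the middle three stages disappear, and the last one becomes a second derivative test.
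\end{rem}

As in those works, we begin with symmetry.

\begin{thm}\label{sym}
Let $(u,v)\in D^{1,2}(\R^n)\times D^{1,2}(\R^n)$ be a solution to \eqref{S}. Then, up to a translation if $\gamma=0$, both $u$ and $v$ are radial about the origin.
\end{thm}

A symmetry result without the finite energy assumption is given in \cite[Theorem 1.5]{ELS}. It is not needed for Theorem \ref{main}, and we neither use nor reprove it.

\subsection{The symmetry result}
We use the moving plane method \cite{Se,GNN}, adapted to cooperative systems by Troy \cite{Tr}. Its integral form, based on the Sobolev inequality, is well known: see \cite{T,CLO}, and \cite{CZ} for \eqref{S} with $\alpha,\beta\ge2$. If $\alpha<2$ or $\beta<2$ the coupling is not Lipschitz, and this is handled in \cite{ELS,ZZ} by two-sided pointwise bounds. We show instead that the lemma which moves the planes also bounds the singular coefficients, when it is applied to $(\varepsilon v-u)^+$. Comparing one component with a multiple of the other is a familiar device, see for instance \cite{QS}.

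\subsection{The asymptotic analysis}
We only need that $r^\delta u(r)$ and $r^\delta v(r)$ vanish at zero and at infinity, together with their derivatives in $\log r$. This follows at once from the finiteness of the energy.

\subsection{The classification result}
We assign an energy to each component of the radial system. Such functions appear in \cite{WY,ELS}, in the work of Chen and Lin on singular solutions \cite{ChL}, and recently in \cite{CLWY} for cubic systems in dimensions two and three. The point of the present proof is to share the coupling energy between the components in the proportions $\alpha:\beta$. The two energies are then opposite and obey a maximum principle, so they vanish. This gives both the proportionality of the components and their explicit form, however many solutions \eqref{const} has.

\section{Radial symmetry, proof of Theorem \ref{sym}}

Let $(u,v)$ be as in Theorem \ref{sym}, and set $\rho:=u+v\in L^p(\R^n)$,
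\[
f(u,v):=u^{p-1}+\nu\alpha u^{\alpha-1}v^\beta,\qquad
g(u,v):=v^{p-1}+\nu\beta u^{\alpha}v^{\beta-1}.
\]
Both $f$ and $g$ are strictly increasing in each of their positive arguments. By the inequalities of Hardy and Sobolev, the equations can be tested with any function in $D^{1,2}(\R^n)$, and there is $S>0$ such that
\[
Q(w):=\int_{\R^n}\Big(|\nabla w|^2-\gamma\frac{w^2}{|x|^2}\Big)dx\ \ge\ S\|w\|_p^2
\qquad\text{for all } w\in D^{1,2}(\R^n).
\]
Our only other tool is the strong maximum principle \cite[Theorem 8.18]{GT}: a nonnegative weakly superharmonic $H^1_{loc}$ function on a connected open set either vanishes a.e.\ or has positive essential infimum on every compact subset. In this section pointwise relations hold a.e.

\begin{lem}\label{gap}
For every $K>0$ there is $m(K)>0$ with the following property. If $w,z\in D^{1,2}(\R^n)$ are nonnegative, not both zero, and
\begin{equation}\label{hyp}
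Q(w)+Q(z)\le K\int_{\R^n}\rho^{p-2}(w+z)^2\,dx,
\end{equation}
then $\int_{\{w+z>0\}}\rho^p\,dx\ge m(K)$.
\end{lem}

\begin{proof}
By \eqref{hyp} and H\"older's inequality,
\[
\frac S2\|w+z\|_p^2\le Q(w)+Q(z)\le K\Big(\int_{\{w+z>0\}}\rho^p\,dx\Big)^{2/n}\|w+z\|_p^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{coef}
There is $C>0$ such that $u^{\alpha-2}v^\beta\le C\rho^{p-2}$ and $u^\alpha v^{\beta-2}\le C\rho^{p-2}$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove the first bound, which is obvious if $\alpha\ge2$. Let $\alpha<2$ and $K:=1+\nu\beta$. Take $\varepsilon\in(0,1)$ so small that $\nu\alpha\varepsilon^{\alpha-2}\ge K$ and $\int_{\{u<\varepsilon v\}}\rho^p\,dx<m(K)$. The latter is possible because $u>0$. On $\{u<\varepsilon v\}$ we have
\[
g(u,v)\le Kv^{p-1},\qquad f(u,v)\ge\nu\alpha\varepsilon^{\alpha-2}u\,v^{p-2}\ge Ku\,v^{p-2}.
\]
Testing the equation for $\varepsilon v-u$ with $w:=(\varepsilon v-u)^+$, we get
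\[
Q(w)=\int_{\R^n}\big(\varepsilon g(u,v)-f(u,v)\big)w\,dx\le K\int_{\R^n}\rho^{p-2}w^2\,dx.
\]
Lemma \ref{gap}, with $z=0$, forces $w=0$. Hence $u\ge\varepsilon v$ and $u^{\alpha-2}v^\beta\le\varepsilon^{\alpha-2}\rho^{p-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
If $\gamma=0$, we first translate so that
\begin{equation}\label{origin}
\text{every hyperplane of symmetry of $u$ contains the origin.}
\end{equation}
To do so, note that $G(x):=\int_{B_1(x)}u^p$ is continuous, positive, and vanishes at infinity. So $\{G>G(0)/2\}$ is a nonempty bounded open set, and every reflection preserving $u$ fixes its centroid. We take this point as the origin.

For $\lambda\le0$ let $\Sigma_\lambda:=\{x_1<\lambda\}$, $x_\lambda:=(2\lambda-x_1,x_2,\dots,x_n)$, $u_\lambda(x):=u(x_\lambda)$ and $v_\lambda(x):=v(x_\lambda)$. The functions $u_\lambda,v_\lambda$ depend continuously on $\lambda$ in $L^p(\R^n)$. If $\lambda<0$, then $|x_\lambda|<|x|$ in $\Sigma_\lambda$, and
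\begin{equation}\label{diff}
-\Delta(u_\lambda-u)=\gamma\frac{u_\lambda-u}{|x|^2}+\big[f(u_\lambda,v_\lambda)-f(u,v)\big]
+\gamma\Big(\frac1{|x_\lambda|^2}-\frac1{|x|^2}\Big)u_\lambda ,
\end{equation}
where the last term is nonnegative in $\Sigma_\lambda$. The analogous equation, with $g$, holds for $v_\lambda-v$. Define
\[
A_\lambda:=\{x\in\Sigma_\lambda:\ u>u_\lambda\ \text{ or }\ v>v_\lambda\},\qquad h(\lambda):=\int_{A_\lambda}\rho^p\,dx .
\]
Thus $h(\lambda)=0$ if and only if $u\le u_\lambda$ and $v\le v_\lambda$ in $\Sigma_\lambda$.

\emph{Step 1: There is $m>0$ such that, for each $\lambda<0$, either $h(\lambda)=0$ or $h(\lambda)\ge m$.}
Let $w:=(u-u_\lambda)^+$ and $z:=(v-v_\lambda)^+$ in $\Sigma_\lambda$, extended by zero. They have zero trace on $\partial\Sigma_\lambda$, so they belong to $D^{1,2}(\R^n)$. In $\Sigma_\lambda$ we have $u_\lambda\ge u(1-w/u)$ and $v_\lambda\ge v(1-z/v)$, with $w/u,z/v\in[0,1)$. Bernoulli's inequality gives
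\[
(1-s)^{k}(1-t)^{l}\ge\big[(1-s)(1-t)\big]^p\ge1-p(s+t)\qquad\text{for } s,t\in[0,1),\ k,l\in[0,p].
\]
Together with Lemma \ref{coef}, this yields, in $\Sigma_\lambda$,
\[
f(u,v)-f(u_\lambda,v_\lambda)\le p\,u^{p-2}w+p\nu\alpha\big(u^{\alpha-2}v^\beta w+u^{\alpha-1}v^{\beta-1}z\big)\le K\rho^{p-2}(w+z),
\]
and likewise for $g$, with $K$ independent of $\lambda$. Test \eqref{diff} with $-w$ and its analogue with $-z$, drop the last terms, and add. The result is \eqref{hyp}, so Lemma \ref{gap} proves the claim.

\emph{Step 2: $h(\lambda)=0$ for all $\lambda<0$.}
Let $Z:=\{\lambda<0:h(\lambda)=0\}$. Since $h(\lambda)\le\int_{\Sigma_\lambda}\rho^p\,dx\to0$ as $\lambda\to-\infty$, Step 1 shows that $Z\neq\emptyset$. By $L^p$ continuity, $Z$ is closed in $(-\infty,0)$. It remains to see that $Z$ is open.

Let $\lambda\in Z$. In $\Sigma_\lambda$, the three terms on the right of \eqref{diff} are nonnegative, and the same is true in the equation for $v_\lambda-v$. If one of $u_\lambda-u$, $v_\lambda-v$ vanished identically there, so would the three terms in its equation. The third would give $\gamma=0$, and the second, by strict monotonicity, $(u_\lambda,v_\lambda)=(u,v)$. This contradicts \eqref{origin}. By the strong maximum principle, therefore,
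\[
u<u_\lambda\quad\text{and}\quad v<v_\lambda\quad\text{in }\Sigma_\lambda.
\]
Suppose that $\lambda_j\to\lambda$ with $\lambda_j\notin Z$. Along a subsequence, $(u_{\lambda_j},v_{\lambda_j})\to(u_\lambda,v_\lambda)$ a.e., so the strict inequalities imply $\chi_{A_{\lambda_j}}\to0$ a.e. By dominated convergence $h(\lambda_j)\to0$, contrary to Step 1. Hence $Z$ is open.

\emph{Step 3: Conclusion.}
Letting $\lambda\to0^-$, we find $u(x)\le u(-x_1,x_2,\dots,x_n)$ for $x_1<0$, and the same for $v$. The argument applies to every direction, in particular to the opposite one. Thus $u$ and $v$ are invariant under all reflections fixing the origin. These generate $O(n)$, so $u$ and $v$ are radial.
\end{proof}

\section{Behavior of solutions at zero and at infinity}

By Theorem \ref{sym} we may write $u=u(r)$, $v=v(r)$ with $r=|x|$. We make the usual Emden-Fowler substitution
\[
y_u(t):=r^\delta u(r),\qquad y_v(t):=r^\delta v(r),\qquad t=\log r.
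\]

\begin{lem}\label{decay}
The functions $y_u,y_v$ are positive, of class $C^2(\R)$, and satisfy
\begin{equation}\tag{$\mathcal{R}^*$}\label{R}
y_u''=a^2y_u-f(y_u,y_v),\qquad y_v''=a^2y_v-g(y_u,y_v).
\end{equation}
Moreover, $y_u,y_v,y_u',y_v'$ tend to zero as $t\to\pm\infty$.
\end{lem}

\begin{proof}
By Hardy's inequality,
\[
|\mathbb S^{n-1}|\int_\R\big(y_u^2+(y_u'-\delta y_u)^2\big)dt=\int_{\R^n}\Big(\frac{u^2}{|x|^2}+|\nabla u|^2\Big)dx<\infty,
\]
and likewise for $v$. So $y_u,y_v$ belong to $H^1(\R)$, and in particular are continuous and bounded. They are everywhere positive by the strong maximum principle, since $u$ and $v$ are superharmonic. As $\Delta u=r^{-\delta-2}(y_u''-\delta^2y_u)$ and $\delta(p-1)=\delta+2$, system \eqref{S} becomes \eqref{R} in the sense of distributions. The right-hand sides of \eqref{R} are continuous and bounded in absolute value by $C(y_u+y_v)$. Hence $y_u,y_v\in C^2(\R)\cap H^2(\R)$, which gives the limits.
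\end{proof}

\section{Synchronization and classification of solutions}

Set $q_u:=y_u'/y_u$, $q_v:=y_v'/y_v$ and $M:=y_u^\alpha y_v^\beta>0$, and introduce the energies
\[
E_u:=(y_u')^2-a^2y_u^2+\frac2p\big(y_u^p+\nu\alpha M\big),\qquad
E_v:=(y_v')^2-a^2y_v^2+\frac2p\big(y_v^p+\nu\beta M\big).
\]

\begin{prop}\label{key}
We have $q_u\equiv q_v$, and their common value $q$ solves $\delta q'=q^2-a^2$.
\end{prop}

\begin{proof}
From \eqref{R}, $M'=M(\alpha q_u+\beta q_v)$ and $\alpha+\beta=p$, we compute
\begin{equation}\label{E}
E_u'=-2\nu\alpha Mq_u+\frac{2\nu\alpha}{p}M(\alpha q_u+\beta q_v)=\frac{2\nu\alpha\beta}{p}\,M\,(q_v-q_u).
\end{equation}
Symmetrically, $E_v'=-E_u'$. Both energies vanish at $\pm\infty$ by Lemma \ref{decay}, so $E_v=-E_u$. Next, since $\frac p2-1=\frac1\delta$,
\begin{equation}\label{q}
q_u'=a^2-q_u^2-\frac{y_u^p+\nu\alpha M}{y_u^2}=\frac{q_u^2-a^2}{\delta}-\frac p2\,\frac{E_u}{y_u^2},
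\qquad
q_v'=\frac{q_v^2-a^2}{\delta}-\frac p2\,\frac{E_v}{y_v^2}.
\end{equation}

Suppose that $E_u\not\equiv0$. Then one of the two energies, say $E_u$, attains a positive maximum. At that point $E_u'=0$, so $q_u=q_v$ by \eqref{E}. Differentiating \eqref{E} and using \eqref{q}, we find at the same point
\[
E_u''=\frac{2\nu\alpha\beta}{p}\,M\,(q_v'-q_u')=\nu\alpha\beta\,M\Big(\frac1{y_u^2}+\frac1{y_v^2}\Big)E_u>0,
\]
which is impossible at a maximum. Hence $E_u\equiv E_v\equiv0$. Now \eqref{E} gives $q_u\equiv q_v$, and \eqref{q} gives the equation for $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{decay}, $y_u$ attains its maximum at some $t_0\in\R$, and there $q(t_0)=0$. Proposition \ref{key} and uniqueness for the Cauchy problem give
\[
\frac{y_u'}{y_u}=\frac{y_v'}{y_v}=q=-a\tanh\Big(\frac a\delta(t-t_0)\Big).
\]
Therefore $y_u$ and $y_v$ are positive multiples of $\big[\cosh\big(\frac a\delta(t-t_0)\big)\big]^{-\delta}$. By \eqref{bubble}, this means that $(u,v)=(c_1\U_{\mu_0},c_2\U_{\mu_0})$ with $\mu_0=e^{t_0}$ and $c_1,c_2>0$. Substituting in \eqref{S} and using \eqref{scalar}, we obtain $c_1=f(c_1,c_2)$ and $c_2=g(c_1,c_2)$, which is \eqref{const}.
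\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} B. Abdellaoui, V. Felli, I. Peral, \emph{Some remarks on systems of elliptic equations doubly critical in the whole $\R^N$}, Calc. Var. Partial Differential Equations 34 (2009), 97--137.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei, W. Yang, \emph{On Sirakov's equal-frequency uniqueness conjecture}, arXiv:2607.28279.

\bibitem{CL} W. Chen, C. Li, \emph{Classification of positive solutions for nonlinear differential and integral systems with critical exponents}, Acta Math. Sci. Ser. B 29 (2009), 949--960.

\bibitem{CLO} W. Chen, C. Li, B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

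\bibitem{ChL} Z. Chen, C.-S. Lin, \emph{Removable singularity of positive solutions for a critical elliptic system with isolated singularity}, Math. Ann. 363 (2015), 501--523.

\bibitem{CZ} Z. Chen, W. Zou, \emph{Existence and symmetry of positive ground states for a doubly critical Schr\"odinger system}, Trans. Amer. Math. Soc. 367 (2015), 3599--3646.

\bibitem{ELS} F. Esposito, R. L\'opez-Soriano, B. Sciunzi, \emph{Classification of solutions to Hardy-Sobolev doubly critical systems}, arXiv:2304.11066.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GL} Y. Guo, J. Liu, \emph{Liouville type theorems for positive solutions of elliptic system in $\R^N$}, Comm. Partial Differential Equations 33 (2008), 263--284.

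\bibitem{QS} P. Quittner, Ph. Souplet, \emph{Symmetry of components for semilinear elliptic systems}, SIAM J. Math. Anal. 44 (2012), 2545--2559.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{T} S. Terracini, \emph{On positive entire solutions to a class of equations with a singular coefficient and critical exponent}, Adv. Differential Equations 1 (1996), 241--264.

\bibitem{Tr} W. C. Troy, \emph{Symmetry properties in systems of semilinear elliptic equations}, J. Differential Equations 42 (1981), 400--413.

\bibitem{WY} J. Wei, W. Yao, \emph{Uniqueness of positive solutions to some coupled nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. 11 (2012), 1003--1011.

\bibitem{ZZ} Y. Zhou, W. Zou, \emph{Classification of positive solutions to the H\'enon-Sobolev critical systems}, arXiv:2312.01784.

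\end{thebibliography}

\end{document}
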